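# Classifying the Fragments of Interval Temporal Logic over All Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract** Halpern and Shoham's interval temporal logic HS has one modality for each nontrivial relation between two intervals. Its satisfiability problem is undecidable, and a long line of work has asked which sets of modalities yield a decidable logic. The answer is known for finite, strongly discrete, and dense orders. For the class of all linear orders it has remained open, because of the modalities for sub-intervals and super-intervals.

In this paper, we give the complete answer for that class. There are exactly four maximal decidable fragments: $HS[A,\overline A,B,\overline B,L,\overline L]$, its mirror image, $HS[D,L,\overline L]$, and $HS[\overline D]$. First, we prove that the last two are decidable, by showing that every model can be summarised by a finite certificate. Then, we prove the undecidability of six fragments, which together with known results accounts for all other cases. In particular, sub-intervals can be combined with both *later* and *earlier*, while super-intervals can be combined with no other modality.

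**Keywords** Interval Temporal Logic · Satisfiability · Decidability · Linear Orders

## 1 Introduction

Interval temporal logics evaluate formulas over stretches of time. The reference formalism is Halpern and Shoham's logic HS [8], whose modalities correspond to Allen's relations between intervals [1]. Satisfiability for HS is undecidable, and algorithms have been sought in two ways. One restricts the models. Molinari, Montanari, Murano, Perelli, and Peron [14] interpret HS over the paths of a finite Kripke structure, under the homogeneity assumption, and decide model checking by summarising paths with finite descriptors. The other leaves the labelling of intervals arbitrary and restricts the modalities.

The second approach has produced complete classifications of the decidable fragments over finite and strongly discrete orders [4] and over dense orders [5]. For the class of all linear orders, which makes no further assumption about time, the classification is incomplete. The missing cases involve the sub-interval modality $\langle D\rangle$ and its inverse $\langle\overline D\rangle$. These are decidable over the rationals, even together with several other modalities [15], whereas $\langle D\rangle$ alone is undecidable over finite and discrete orders [11]. Neither result transfers to arbitrary orders, and even the case of $\langle D\rangle$ alone is listed as open in [2].

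Here, we complete the classification (Theorem 1). On the positive side, we prove that $HS[D,L,\overline L]$ and $HS[\overline D]$ are decidable. The main steps are (i) a compactness argument that covers all but finitely many points of a model by finitely many one-sided neighbourhoods of limit cuts, and (ii) the replacement of these neighbourhoods by dense sums of simpler models. On the negative side, we show that an arbitrary order supports an exact simulation of a counter machine as soon as one infinite sequence of consecutive endpoints can be enforced. Six fragments can enforce one. They include $HS[\overline D,L]$, so $\langle D\rangle$ and $\langle\overline D\rangle$ behave differently over all linear orders.

The paper is organised as follows. Section 2 recalls HS, states the classification, and introduces zone systems. Section 3 defines certificates. Section 4 proves the decidability results. Section 5 proves the undecidability results and derives the classification. Section 6 discusses related work, and Section 7 concludes.

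## 2 Interval temporal logic and zone systems

In this section, we fix the semantics and reduce the two fragments to be shown decidable to one combinatorial problem.

### 2.1 The interval temporal logic HS

As in [14], we use the strict semantics: an interval of a linear order $X$ is a pair $[x,y]$ with $x<y$. A model assigns an arbitrary set of proposition letters to each interval. Formulas are built from letters, Boolean connectives, the modalities of Table 1, and their inverses $\langle\overline A\rangle,\dots,\langle\overline O\rangle$.

**Table 1** The intervals $[u,v]$ accessible from $[x,y]$.

| Modality | Condition | Modality | Condition |
|---|---|---|---|
| $\langle A\rangle$ | $y=u$ | $\langle E\rangle$ | $x<u,\ v=y$ |
| $\langle L\rangle$ | $y<u$ | $\langle D\rangle$ | $x<u,\ v<y$ |
| $\langle B\rangle$ | $x=u,\ v<y$ | $\langle O\rangle$ | $x<u<y<v$ |

Boxes are the duals of diamonds, and exponents denote iteration. For a set $F$ of modalities, $HS[F]$ is the fragment that uses only those. A formula is *satisfiable* if it holds at some interval of some model, over any linear order.

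Every formula translates into first-order logic over a linear order with binary predicates. Hence the unsatisfiable formulas are recursively enumerable. Reversing the order exchanges $B$ with $E$, $\overline B$ with $\overline E$, and each of $A,L,O$ with its inverse, while it fixes $D$ and $\overline D$. We call this operation *mirroring*.

**Theorem 1** *Satisfiability for $HS[F]$ over the class of all linear orders is decidable if and only if $F$ is included in one of*
$$\{A,\overline A,B,\overline B,L,\overline L\},\qquad\{A,\overline A,E,\overline E,L,\overline L\},\qquad\{D,L,\overline L\},\qquad\{\overline D\}.$$

Besides the definabilities recalled in Section 5.4, the proof uses three published results, all for the class of all linear orders: $HS[A,\overline A,B,\overline B]$ is decidable [16], and $HS[O]$ and $HS[A,D]$ are undecidable [3].

### 2.2 Zone systems

Let $\Phi$ be a finite set, and let $\lambda(u,v)\subseteq\Phi$ be given for all $u<v$ in a linear order $X$. For convex $Y\subseteq X$, let $\mathrm{obs}(Y)$ be the union of the labels $\lambda(u,v)$ with $u,v\in Y$. Let $R(u,v)$ be $\mathrm{obs}$ of the set of points strictly between $u$ and $v$.

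**Definition 1** (Zone system) A *zone system* $\mathcal Z$ consists of $\Phi$, a number $m\ge1$, and *rules* $\Delta_{ab}:2^\Phi\to2^{2^\Phi}$ for $1\le a\le b\le m$. A *model* of $\mathcal Z$ is a labelled order $X=Z_1+\dots+Z_m$, with nonempty *zones* $Z_a$, such that
$$\lambda(u,v)\in\Delta_{ab}(R(u,v))\quad\text{for all }u<v\text{ with }u\in Z_a,\ v\in Z_b .$$
Its *outcome* is the family of sets $\mathrm{obs}(Z_a+\dots+Z_b)$, and its *total* is $\mathrm{obs}(X)$.

**Proposition 1** *From a formula $\varphi$ of $HS[D,L,\overline L]$ or $HS[\overline D]$ one can compute finitely many zone systems such that $\varphi$ is satisfiable if and only if one of them has a model whose total contains $\varphi$.*

*Proof* Let $\Phi$ be the set of subformulas of $\varphi$. An *atom* is a subset of $\Phi$ that respects the Boolean connectives.

Consider $HS[D,L,\overline L]$. In an interval model, label each interval by the subformulas true at it. The pair $(\mathrm{obs}(X_{<x}),\mathrm{obs}(X_{>x}))$ is monotone in each component. It therefore splits $X$ into at most $2|\Phi|+1$ zones, on which it has constant values $(U_a,V_a)$.

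For each sequence of at most that many pairs $(U_a,V_a)$, define a system as follows. The set $\Delta_{ab}(R)$ consists of the atoms in which the formulas $\langle D\rangle\psi$, $\langle\overline L\rangle\psi$, $\langle L\rangle\psi$ of $\Phi$ occur exactly when $\psi$ belongs to $R$, $U_a$, $V_b$, respectively. Add a new first zone and a new last zone. Allow no label inside either, so that they are single points $-\infty$ and $+\infty$. Give the label $\emptyset$ to all pairs involving these points. Allow it at $(-\infty,x)$ and at $(x,+\infty)$, for $x\in Z_a$, only if $R=U_a$ and $R=V_a$, respectively.

Every interval model yields a model of one of these systems. Conversely, delete $\pm\infty$ from a model of such a system. By induction on formulas, each remaining label is the set of subformulas true at its interval.

For $HS[\overline D]$, take two zones, with label $\emptyset$ inside each. Let $\Delta_{12}(R)$ consist of the atoms in which $\langle\overline D\rangle\psi\in\Phi$ occurs exactly when $\psi\in R$. If $\varphi$ holds at $[x,y]$, take the reverse of $X_{\le x}$ as $Z_1$ and the reverse of $X_{\ge y}$ as $Z_2$. This turns super-intervals into sub-intervals. For the converse, reverse each zone again. □

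## 3 The notion of certificate

A certificate describes a model by a finite sequence of points and gaps. Each gap stands for a dense sum of smaller models.

We need two kinds of derived systems. The system $\mathcal Z_a$ has one zone, with rule $\Delta_{aa}$. For $a\le b$ and $C\subseteq\Phi$, the system $\mathcal Z_{ab}^C$ has two zones, with rules $\Delta_{aa}$ and $\Delta_{bb}$ inside them and the rule $R\mapsto\Delta_{ab}(R\cup C)$ across. When $a,b$ are understood, we write
$$N(R,T)=\{O\in\Delta_{ab}(R): O\subseteq T\}.$$

**Definition 2** (Certificate) A *certificate* for $\mathcal Z$ has *pieces* $1,\dots,k$, each marked as a *point* or a *gap*. It has a nondecreasing surjection from pieces to zones, and sets $G[i,j]\subseteq\Phi$ for $i\le j$. Put $G[i,j]=\emptyset$ for $i>j$. For pieces $i\le j$ in zones $a,b$, abbreviate
$$T=G[i,j],\qquad S=G[i,j-1],\qquad S'=G[i+1,j],\qquad C=S\cup S'.$$
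The following conditions must hold.

1. If $i=j$ is a point, then $T=\emptyset$.
2. If $i=j$ is a gap, then $N(T,T)\ne\emptyset$. A finite list of certificates for $\mathcal Z_a$ is attached to $i$, and $T$ is the union of their totals and the members of $N(T,T)$.
3. If $i<j$ are points, then $T=C\cup O$ for some $O\in\Delta_{ab}(G[i+1,j-1])$.
4. Let $i<j$. If $i$ is a point and $j$ a gap, then $N(S',T)\neq\emptyset$ and $T=C\cup\bigcup N(S',T)$. If $i$ is a gap and $j$ a point, the same holds with $S$ in place of $S'$.
5. If $i<j$ are gaps, then $N(T,T)\ne\emptyset$. A finite list of certificates for $\mathcal Z_{ab}^C$ is attached to $(i,j)$, and $T$ is the union of $C$, their totals, and the members of $N(T,T)$. If the list is nonempty, then $N(C,C)\neq\emptyset$, and each member has its outcomes on the first and second zone included in $G[i,i]$ and $G[j,j]$, respectively.

The *outcome* for zones $a\le b$ is $G[i,j]$, where $i$ is the first piece of $a$ and $j$ the last piece of $b$. The *total* is $G[1,k]$.

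The definition is inductive. A certificate is thus a finite object, whose correctness can be checked effectively. The conditions imply that $G[i,j]$ grows with the range $[i,j]$.

**Proposition 2** *For every certificate, there is a model with the same outcome.*

*Proof* By induction, each attached certificate has a model with the same outcome. Call these models *tasks*. Partition $\mathbb Q$ into dense sets, one for each task and one more. To choose from a finite nonempty set *densely in $q$* means that the choice depends on $q\in\mathbb Q$ only, and each member is chosen on a dense set.

If piece $i$ is a point, let $X_i$ be a single point. If it is a gap, let $X_i=\sum_{q\in\mathbb Q}Y_{i,q}$, with the following summands. If the task of $q$ is attached to $i$, then $Y_{i,q}$ is that model. If it is attached to a pair $(i,j)$, then $Y_{i,q}$ and $Y_{j,q}$ are its two zones. In every other case $Y_{i,q}$ is a single point.

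Put $X=X_1+\dots+X_k$. Pairs inside a summand keep their labels. For any other pair $u<v$, with $u\in X_i$ and $v\in X_j$, let $q$ and $q'$ be the indices of the summands of $u$ and $v$, where applicable.

- If $i=j$, choose from $N(T,T)$ densely in $q'$.
- If $i,j$ are points, use the label $O$ of condition 3.
- If exactly one is a gap, choose from the set of condition 4, densely in the index of that gap.
- If $i<j$ are gaps with an empty list, choose from $N(T,T)$ densely in $q'$.
- If $i<j$ are gaps with a nonempty list, do the same when $q<q'$. When $q=q'$ and its task is attached to $(i,j)$, use the label from that task. Otherwise use a fixed member of $N(C,C)$.

Every nonempty initial or final segment of a gap $X_i$ has $\mathrm{obs}$ equal to $G[i,i]$. For $i<j$, the union of the labels on $X_i\times X_j$ is unchanged if we cut $X_i$ down to a nonempty final segment. The same holds if, instead, we cut $X_j$ down to a nonempty initial segment. By induction on $j-i$, conditions 1–5 give
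$$\mathrm{obs}(X_i+\dots+X_j)=G[i,j],$$
and this remains true after either one of those two cuts.

It remains to check the rules. Pairs inside a summand are correct by induction. Other pairs inside a gap have $R(u,v)=T$, by density. Let $i<j$. For two points, $R(u,v)=G[i+1,j-1]$. For a point and a gap it is $S'$, and for a gap and a point it is $S$.

For two gaps, $R(u,v)$ is the union of $C$ and the labels on $X_i\times X_j$ strictly inside $(u,v)$. This is $T$ if the list is empty or $q<q'$. If $q\ge q'$, the pairs strictly inside have indices $q_1>q_1'$, and hence labels included in $C$, or else they lie in the same two summands as $u$ and $v$. So $R(u,v)=C$, except within a task attached to $(i,j)$. There it is the union of $C$ and the value of $R$ in the task, since the labels inside the zones of the task are included in $C$. In each case the chosen label is allowed. □

## 4 Decidability of $HS[D,L,\overline L]$ and $HS[\overline D]$

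In this section, we prove the converse of Proposition 2. We fix a model $X$ of a zone system.

### 4.1 Covering a model by segments

A *cut* splits $X$ into an initial and a final part, either of which may be empty. Cuts form a complete linear order. We write $u^-$ and $u^+$ for the cuts just before and after $u$. We write $(\alpha,\beta)$ for the set of points between two cuts, and $\rho(\alpha,\beta)$ for its $\mathrm{obs}$, which is empty if $\alpha\ge\beta$. Thus $R(u,v)=\rho(u^+,v^-)$.

A cut is a *left limit* if the part before it is nonempty and has no last point. An unattained supremum of a nonempty set of cuts is a left limit. For $\psi\in\Phi$, put
$$t_\psi(\beta)=\sup\{u^+:\psi\in\lambda(u,v)\text{ for some }v\text{ before }\beta\},$$
$$s_\psi(\alpha)=\inf\{v^-:\psi\in\lambda(u,v)\text{ for some }u\text{ after }\alpha\}.$$
Both functions are nondecreasing, $t_\psi(\beta)\le\beta$, $s_\psi(\alpha)\ge\alpha$, and
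$$\psi\in\rho(\alpha,\beta)\iff\alpha<t_\psi(\beta)\iff s_\psi(\alpha)<\beta .$$
At a left limit $\beta$, we have $t_\psi(\beta)=\sup_{\beta'<\beta}t_\psi(\beta')$. Since $\Phi$ is finite, for each $\alpha$ we also have $\rho(\alpha,\beta')=\rho(\alpha,\beta)$ for all $\beta'<\beta$ close enough to $\beta$.

**Definition 3** (Segment) A *left segment* is a set $(\kappa,\beta)$, where $\kappa<\beta$ and $\beta$ is a left limit. It must lie in one zone, omit the first point of $X$ (if any), and satisfy, for all $\psi,\chi\in\Phi$:

- (S1) either $t_\psi(\kappa)=t_\psi(\beta)$, and $\psi$ is *still*, or $t_\psi(\beta')<t_\psi(\beta)$ for all $\beta'<\beta$, and $\psi$ is *moving*;
- (S2) if $t_\psi(\beta)<t_\chi(\beta)$, then $t_\psi(\beta)<t_\chi(\kappa)$;
- (S3) if $t_\psi(\beta)<\beta$, then $t_\psi(\beta)\le\kappa$.

*Right limits* and *right segments* are defined by mirroring.

For a left limit $\beta$, these conditions hold for all $\kappa$ close enough to $\beta$, and they persist when $\kappa$ is moved closer. If $\psi$ is moving, then $t_\psi(\beta)$ is a left limit. No segment contains the first or last point of $X$.

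**Definition 4** (Closed family) A finite family $\mathcal L$ of left segments is *closed* if, for every $(\kappa,\beta)\in\mathcal L$ and every point $v\notin\bigcup\mathcal L$, each of $\rho(\alpha,v^-)$ and $\rho(\alpha,v^+)$ is constant for $\kappa\le\alpha<\beta$. Closed families of right segments are defined by mirroring.

A finite union of closed families of left segments is closed, and likewise for right segments.

**Lemma 1** *There are a closed family $\mathcal L$ of disjoint left segments and a closed family $\mathcal R$ of disjoint right segments that together cover all but finitely many points.*

*Proof* Call a left limit $\gamma$ *good* if some closed family covers $(\gamma',\gamma)$ for some $\gamma'<\gamma$. We first show that a left limit $\gamma$ is good whenever all larger left limits are.

Let $\sigma_\psi=\sup_{\alpha<\gamma}s_\psi(\alpha)$, so that $\sigma_\psi\ge\gamma$. For each $\psi$ whose supremum is unattained and larger than $\gamma$, choose a closed family covering some $(\sigma'_\psi,\sigma_\psi)$. Choose a left segment $(\kappa,\gamma)$ so short that $s_\psi(\kappa)\ge\sigma'_\psi$ for these $\psi$, and $s_\psi(\kappa)=\sigma_\psi$ whenever the supremum is attained. For the remaining $\psi$, we have $\sigma_\psi=\gamma$, and we put $\sigma'_\psi=\kappa$.

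Add $(\kappa,\gamma)$ to the union of the chosen families. For $\kappa\le\alpha<\gamma$, the cut $s_\psi(\alpha)$ is either constant or satisfies $\sigma'_\psi\le s_\psi(\alpha)<\sigma_\psi$. In the latter case, an uncovered point $v$ satisfies $v^+\le\sigma'_\psi$ or $v^-\ge\sigma_\psi$. So the truth of $s_\psi(\alpha)<v^{\pm}$ does not depend on $\alpha$. The family is closed, and $\gamma$ is good.

Suppose that some left limits are not good, and let $\gamma$ be their supremum. It is a left limit, so it is good by the above. Its family then shows that all left limits in some neighbourhood below $\gamma$ are good, a contradiction. Hence all left limits are good, and by mirroring so are all right limits.

Each cut therefore has an open neighbourhood in which all points but at most two are covered by a closed left family and a closed right family. A complete linear order is compact, so finitely many such neighbourhoods suffice. Take the unions of their families.

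Finally, discard each left segment that is contained in another. Where two consecutive ones overlap, move the left end of the later one to the right end of the earlier one. This preserves the union and closedness. Treat the right segments symmetrically. □

A left segment may still overlap a right segment.

### 4.2 The decidability proof

**Proposition 3** *For every model, there is a certificate with the same outcome.*

*Proof* The *rank* of $X$ is the cardinality of $\mathrm{obs}(X^\circ)$, where $X^\circ$ is $X$ without its first and last points, if they exist. We argue by induction on the rank, for all zone systems at once.

Take $\mathcal L,\mathcal R$ from Lemma 1. Divide $X$ into nonempty convex pieces at the following *boundaries*:

- the ends of zones and of segments, and both cuts around each uncovered point;
- all $t_\psi(\kappa)$ and $t_\psi(\beta)$, for $(\kappa,\beta)\in\mathcal L$;
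- the mirror images of these cuts for $\mathcal R$.

Mark the uncovered points as points. Every other piece lies in a segment and is marked as a gap.

Let $\alpha_i$ be the left end of the right segment containing piece $i$, if there is one, and the left end of the piece otherwise. Symmetrically, let $\beta_j$ be the right end of the left segment containing piece $j$, if there is one, and the right end of the piece otherwise. Set
$$G[i,j]=\rho(\alpha_i,\beta_j).$$
Note that $\alpha_{i+1}$ is either $\alpha_i$ or the right end of piece $i$, and symmetrically for $\beta_{j-1}$. Segments do not cross zone boundaries, so the outcome is preserved. If $i\le j$ are gaps, then $G[i,j]\subseteq\mathrm{obs}(X^\circ)$.

*Claim.* If $(\kappa,\beta)\in\mathcal L$ and $u\in\bigcup\mathcal L$, then $t_\psi(\beta)\ne u^+$.

Otherwise, take the leftmost $(\kappa,\beta)\in\mathcal L$ with $t_\psi(\beta)=u^+$. Since $u^+$ is not a left limit, $\psi$ is still. So $\psi\in\lambda(u,v)$ for some $v$ before $\kappa$. By the choice of the segment, $v\notin\bigcup\mathcal L$. But $\psi$ belongs to $\rho(u^-,v^+)$ and not to $\rho(u^+,v^+)$. This contradicts closedness for the segment containing $u$, and proves the claim.

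We now verify Definition 2, omitting mirrored cases. Conditions 1 and 3 hold with the original labels.

*Condition 2.* The set $Y=(\alpha_i,\beta_i)$ lies in one zone. It contains $u<v$ with $R(u,v)=T$. Indeed, if the piece lies in segments of both kinds, take $u$ and $v$ close to the ends of $Y$. If it lies only in a left segment, take any $u$ in the piece and $v$ close to $\beta_i$, and use (S3). Hence $N(T,T)\ne\emptyset$.

Each $\psi\in T$ belongs to $\lambda(u,v)$ for some $u,v\in Y$. If $R(u,v)=T$, this label is in $N(T,T)$. Otherwise the points from $u$ to $v$ form a model of $\mathcal Z_a$ of smaller rank, whose total contains $\psi$ and is included in $T$. Attach a certificate for it.

*Condition 4.* Let piece $i$ be the point $u$. Suppose first that the gap $j$ lies in $(\kappa,\beta)\in\mathcal L$. For $v$ close to $\beta$, we have $R(u,v)=S'$, so $N(S',T)\ne\emptyset$. If $\psi\in T\setminus S'$, then $t_\psi(\beta)=u^+$. Such a $\psi$ is still, and hence belongs to $S$. Thus $T=C$.

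Otherwise, the gap $j$ lies only in a right segment. Closedness of $\mathcal R$ gives $R(u,v)=S'$ for every $v$ in the gap. The set $T$ is the union of $C$ and these labels $\lambda(u,v)$, as required.

*Condition 5, first case.* Suppose that gap $i$ lies in no right segment and gap $j$ in no left segment. Then $i$ lies in a left segment and $j$ in a right one. For $u,u'$ in gap $i$ and $v,v'$ in gap $j$, closedness of $\mathcal R$ and then of $\mathcal L$ gives
$$R(u,v)=\rho(u^+,v'^+)=\rho(u'^-,v'^+).$$
The union of the right-hand sides is $T$, so $R(u,v)=T$. All labels between the two gaps are thus in $N(T,T)$, and together with $C$ they make up $T$. The empty list works.

*Condition 5, second case.* Suppose that gap $j$ lies in $(\kappa,\beta)\in\mathcal L$. Write $\alpha=\alpha_i$ and $\alpha'=\alpha_{i+1}$.

There is a point $u$ after $\alpha$, in the zone of gap $i$ and not after that gap, with $\rho(u^+,\beta)=T$. If gap $i$ lies in a right segment, take $u$ close to $\alpha$. Otherwise any $u$ in the gap works, by the claim and because each $t_\psi(\beta)$ is a boundary. Taking $v$ close to $\beta$ shows that $N(T,T)\ne\emptyset$. If $S=T$ or $S'=T$, the empty list works.

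Assume that $S\ne T\ne S'$. Then $S=\rho(\alpha,\kappa)$ and $\alpha<\alpha'\le\kappa$. The set $(\alpha,\alpha')$ is gap $i$ or the right segment containing it. Let $\tau$ be the least $t_\psi(\beta)$ with $\psi\in T$. Since $S'\ne T$, we have $\alpha<\tau\le\alpha'$. Let $M$ be the set of moving $\psi$ with $t_\psi(\beta)=\tau$.

By (S1) and (S2), each $\chi\in T\setminus M$ has $t_\chi(\kappa)\ge\tau$. Hence
$$S'\subseteq T\setminus M\subseteq S.\tag{1}$$
In particular, $M\ne\emptyset$ and $\tau$ is a left limit.

We show that $S=T\setminus M$. If gap $i$ lies in a right segment, the mirror image of (1) gives $S\subseteq S'$, which suffices. Otherwise $\alpha,\alpha'$ are consecutive boundaries. For $\psi\in M$, the boundary $t_\psi(\kappa)$ is smaller than $\tau$, so it is at most $\alpha$, and $\psi\notin S$. In both cases,
$$C=S=T\setminus M.$$

For $u\in(\alpha,\tau)$ and $v\in(\kappa,\beta)$, we have $\rho(u^+,\kappa)=C$ and $\rho(\tau,v^-)\subseteq C$. Therefore
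$$R(u,v)=C\cup\bigcup\{\lambda(u',v'):u'\in(u^+,\tau),\ v'\in(\kappa,v^-)\}.\tag{2}$$
Fix $v$ and take $u$ so close to $\tau$ that $u^-\ge t_\psi(v^+)$ for all $\psi\in M$. Then $R(u,v)=C$ and $\lambda(u,v)\subseteq C$. So $N(C,C)\ne\emptyset$.

Each $\psi\in M$ belongs to some $\lambda(u,v)$ with $u\in(\alpha,\tau)$ and $v\in(\kappa,\beta)$. If $R(u,v)=T$, this label is in $N(T,T)$. Otherwise, restrict the labelling to
$$(u^-,\tau)+(\kappa,v^+).$$
Labels inside either summand are included in $C$. By (2), the restriction is a model of $\mathcal Z_{ab}^C$. Its rank is at most $|R(u,v)|<|T|$, so it is smaller than that of $X$. Its total contains $\psi$ and is included in $T$. Its outcomes on the two zones are included in $G[i,i]$ and $G[j,j]$. Attach a certificate for it. This establishes condition 5. □

**Theorem 2** *Satisfiability for $HS[D,L,\overline L]$ and for $HS[\overline D]$ over the class of all linear orders is decidable.*

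*Proof* By Propositions 1–3, the satisfiable formulas can be enumerated by enumerating certificates. The unsatisfiable ones are recursively enumerable as well. □

## 5 Undecidability

In this section, we reduce the non-halting problem for two-counter machines to six fragments. The simulation uses only $\langle D\rangle$ or $\langle\overline D\rangle$. The second modality of each fragment serves to set it up.

### 5.1 Boards and rays

Take two linear orders, of *rows* and of *columns*, and consider pairs of a row and a column. A pair $x$ is *inside* $y$, written $x\preceq y$, if its row is no earlier and its column no later than those of $y$. If both comparisons are strict, $y$ *sees* $x$. A *board* is a set of pairs, called *cells*, that is convex for $\preceq$. We write $\Diamond$ and $\Box$ for the modalities of seeing. The intervals of a linear order form a board, both for $\Diamond=\langle D\rangle$ and for $\Diamond=\langle\overline D\rangle$.

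We write $x+e$ for a step to the immediately next column, $x+e'$ for a step to the immediately previous row, and $d=e+e'$. To say that such a sum *exists* includes saying that all the required immediate neighbours exist. On the board $\mathbb Z^2$, we have $e=(0,1)$ and $e'=(-1,0)$.

We use the six *slopes* $s\in\{1,5,10,15,5/2,5/3\}$. The *$s$-level* of $(i,j)\in\mathbb Z^2$ is $\lfloor j/s\rfloor-i$. A cell whose level is between $-20$ and $20$ has an *$s$-label*, namely its class modulo the period $(600/s,600)$. Other cells have none. We use one proposition letter for each slope and label.

The formula $\mathrm{ray}_s$ says that the current cell has the same $s$-labels, and sees the same $s$-labels, as some cell of $\mathbb Z^2$. It is a fixed finite disjunction of modal depth one. The next lemma holds on any board, discrete or not.

**Lemma 2** *Let $P\in\mathbb Z^2$ have $s$-level between $0$ and $3$. Let $z$ be a cell with the $s$-label of $P$. Suppose that $z+2d$ exists and that $\mathrm{ray}_s$ holds at every cell inside it. Then:*

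1. *$z+d$ has the label of $P+d$;*
2. *$z+e$ and $z+e'$ have the labels of $P+e$ and $P+e'$, in some order;*
3. *$z-d$ exists and has the label of $P-d$.*

*Proof* All cells $Q,Q'\in\mathbb Z^2$ used below are within three steps of $P$ in each coordinate. They therefore have labels, and shifting one of them by a nonzero multiple of the period makes it incomparable with the others.

For $x\preceq z+2d$, write $x\sqsupseteq Q$ if $x$ sees the label of $Q-d$. The cell $x$ imitates some $Q_x\in\mathbb Z^2$, and $x\sqsupseteq Q$ holds exactly when a shift of $Q$ by a multiple of the period is inside $Q_x$. Consequently:

- (a) if $x$ has label $Q$, then $x\sqsupseteq Q'$ if and only if $Q'\preceq Q$;
- (b) if $x\sqsupseteq Q$, $Q'\preceq Q$, and $x\preceq x'$, then $x'\sqsupseteq Q'$;
- (c) if $x\sqsupseteq Q$, then $x$ has label $Q$, or $x\sqsupseteq Q+e$, or $x\sqsupseteq Q+e'$.

By (a) and (b), no cell inside $z$ has label $P+e$ or $P+e'$. Moreover, two cells with these two labels cannot share a row or a column, since one would be inside the other.

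(1) We have $z+d\sqsupseteq P+d$. Everything that $z+d$ sees is inside $z$, so it sees neither $P+e$ nor $P+e'$. Apply (c).

(2) The cell $z+2d$ sees $z+d$, so by (b) it sees cells labelled $P+e$ and $P+e'$. These are inside $z+d$, different from it, and not inside $z$. Hence one lies in the column of $z+e$ and is inside $z+e$, and the other lies in the row of $z+e'$ and is inside $z+e'$. So $z+e\sqsupseteq P+\varepsilon$ and $z+e'\sqsupseteq P+\varepsilon'$, where $\{\varepsilon,\varepsilon'\}=\{e,e'\}$.

Since $z+e\preceq z+d$, properties (a)–(c) leave only $P+\varepsilon$ and $P+d$ as labels for $z+e$. In the latter case, $z+e+d$ sees cells labelled $P+e$ and $P+e'$. Both are inside $z+e$ and not inside $z$, so they share a column, which is impossible. The argument for $z+e'$ is symmetric.

(3) The cell $z$ sees some $y$ labelled $P-d$. Suppose that a row lies strictly between those of $z$ and $y$. Let $x$ be the cell in that row and in the column of $z$. It sees $y$ and is inside $z$, so it has label $P$ by (a)–(c). Then $z+e$ sees the label $P$, contrary to (2) and (a). Symmetrically, no column lies between those of $y$ and $z$. Thus $y=z-d$. □

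Call $z$ a *domino at $P$* if $z$ and $z+e$ have the $s$-labels of $P$ and $P+e$.

**Lemma 3** *Let $z$ be a domino at a cell $P$ of level $0$ or $1$. Suppose that $z+2e'+4e$ exists and that $\mathrm{ray}_s$ holds at every cell inside it. Then $z+e$ is a domino at $P+e$, and $z-e'$ exists and is a domino at $P-e'$.*

*Proof* By Lemma 2(1), $z+e+e'$ has label $P+d$. By Lemma 2(2), applied at $z+e$, the cell $z+2e$ then has label $P+2e$. Now apply Lemma 2(3) at $z+e$ and at $z+2e$. □

We *follow the ray* by moving a domino to the next column at level $0$ and to the next row at level $1$. Starting at $(0,1)$, this visits $(\lfloor(j-1)/s\rfloor,j)$ and $(\lfloor j/s\rfloor,j)$ for every $j\ge1$. The new columns must be supplied, but the new rows are produced by the lemma.

### 5.2 Encoding a counter machine

Let $\mathcal M$ be a deterministic two-counter machine, started with empty counters in a non-halting state $q_0$. It is undecidable whether $\mathcal M$ halts [13].

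Represent counter values $a,b$ by a number $2^a3^b5^c$. An increment multiplies it by $10$ or $15$, a decrement by $5/2$ or $5/3$, and a successful zero test by $5$. In a non-halting state $q$ with number $n$, the next state $q'$ and the multiplier $s$ depend only on $q$ and $n\bmod6$. Write $(q',s)=\mathrm{move}(q,n)$. The run is a sequence $(q_k,n_k)$ with $1=n_0<n_1<\cdots$.

A *node* is a cell with a $1$-label of level $0$. That label gives it a *residue* modulo $600$. A node may also carry a *tag* $(q,s,c,f)$, consisting of a state, a slope other than $1$, a *colour* $c\in\mathbb Z/3$, and a *flag* $f\in\{0,1\}$. The *successors* of this tag at residue $r$ are $(q,s,c,0)$ and, if $q$ is non-halting, $(\mathrm{move}(q,r),c+1,1)$. The *initial tag* is $(\mathrm{move}(q_0,1),0,1)$.

Let $\theta$ be the conjunction of the following conditions on the current cell.

1. All six formulas $\mathrm{ray}_s$ hold, and the cell has at most one tag.
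2. If it sees a node of residue $r$ with tag $g$ and a node of residue $r+1$, but none of residue $r-1$ or $r+2$, then it sees a node of residue $r+1$ whose tag is a successor of $g$ at $r+1$.
3. If it sees a node with slope $s$ and colour $c$, and an $s$-label of level $0$, then it sees a node that does not have colour $c$.
4. If it sees a flagged node with slope $s$ and colour $c$, a node of colour $c+1$, and no node of colour $c+2$, then it sees an $s$-label of level $0$.

Let $\iota_1$ say that the cell has all six labels of $(0,1)$. Let $\iota_2$ say that it has all six labels of $(0,2)$ and sees a node with the initial tag.

**Lemma 4** *If $\mathcal M$ does not halt, there is a valuation on $\mathbb Z^2$ in which $\theta$ holds everywhere, $\iota_1$ holds exactly at $(0,1)$, and $\iota_2$ holds exactly at $(0,2)$. Moreover, $\theta$ holds at any additional unlabelled, untagged cell for which the labelled cells it sees are none, or all those after some row, or all those before some column.*

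*Proof* Give every cell its labels. For $n_k\le n<n_{k+1}$, tag $(n,n)$ with $\mathrm{move}(q_k,n_k)$ and colour $k\bmod 3$, and flag it when $n=n_k$. Leave the nodes with $n\le0$ untagged. Conditions 1 and 2 hold.

The cell $(a-1,b+1)$ sees the nodes $a,\dots,b$. It sees an $s$-label of level $0$ exactly when $b\ge sa$. If all these nodes have one colour and slope $s$, then $n_k\le a\le b<sn_k$ for some $k$, so $b<sa$. This gives condition 3. The premise of condition 4 implies $a\le n_k$ and $b\ge n_{k+1}=sn_k$ for some $k$, so $b\ge sa$.

A cell with a $1$-label and another label lies in a column $j$ with $|j|<300$. There the $1$-label determines the cell, which gives the assertions about $\iota_1$ and $\iota_2$. Finally, each additional cell sees the same labels and tags as some unlabelled cell of $\mathbb Z^2$, and $\theta$ has modal depth one. □

**Lemma 5** *Suppose that a board has consecutive rows $r_{-2},r_{-1},r_0$ and an infinite sequence of consecutive columns $c_1,c_2,\dots$. Suppose that each $(r_{-2},c_j)$ is a cell and that $\theta$ holds at every cell inside it. If $(r_0,c_1)$ satisfies $\iota_1$ and $(r_0,c_2)$ satisfies $\iota_2$, then $\mathcal M$ does not halt.*

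*Proof* Following the ray of slope $1$ gives consecutive rows $r_1,r_2,\dots$. Write $(i,j)$ for $(r_i,c_j)$. By convexity, this is a cell whenever $j\ge\max(i,1)$. We can therefore follow every ray, and the cells $(\lfloor(j-1)/s\rfloor,j)$ and $(\lfloor j/s\rfloor,j)$ have their correct $s$-labels.

Let $1\le a\le b$. If $b\ge sa$, the cell $(a-1,b+1)$ sees $(\lfloor b/s\rfloor,b)$, which has level $0$. Otherwise it is inside $(\lfloor b/s\rfloor,b+1)$, whose label forbids seeing level $0$. So it sees an $s$-label of level $0$ exactly when $b\ge sa$.

The nodes it sees are exactly the $(n,n)$ with $a\le n\le b$. Indeed, a node in a row after $r_0$ cannot lie in a column before $c_1$, since $(0,1)$ sees no node. A node in column $c_n$ cannot lie after row $r_n$, since $(n,n+1)$ sees no node. It is not $(n-1,n)$, which has level $1$. It is not $(i,n)$ with $0<i<n-1$, since that cell sees a node and nodes see none.

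By $\iota_2$, node $1$ has the initial tag. By condition 2, each node $n+1$ has a successor of the tag of node $n$.

Assume that node $n_k$ is flagged and carries $\mathrm{move}(q_k,n_k)=(q_{k+1},s)$. Condition 3 at $(n_k-1,sn_k+1)$ shows that there is a next flagged node $n'\le sn_k$. Condition 4 at $(n_k-1,n'+1)$ shows that $n'\ge sn_k$. Thus $n'=n_{k+1}$. Its tag shows that $q_{k+1}$ is non-halting, and it carries $\mathrm{move}(q_{k+1},n_{k+1})$. By induction, the run is infinite. □

### 5.3 Six undecidable fragments

**Theorem 3** *Over the class of all linear orders, satisfiability is $\Pi^0_1$-complete for each of*
$$HS[\overline B,D],\quad HS[B,\overline D],\quad HS[B,D],\quad HS[\overline B,\overline D],\quad HS[D,\overline D],\quad HS[\overline D,L].$$

*Proof* For each fragment, we give a formula that is satisfiable exactly when $\mathcal M$ does not halt. One direction uses Lemma 5 and the other Lemma 4. We call the interval at which the formula is evaluated the *root*.

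In the first five fragments, rows are left endpoints and columns are right endpoints. Both are ordered as in $X$ when $\Diamond=\langle D\rangle$, and both are reversed when $\Diamond=\langle\overline D\rangle$. Conversely, a row order and a column order yield a linear order by placing the rows before the columns, each reversed when $\Diamond=\langle\overline D\rangle$. Intervals within one summand then get no labels or tags.

In the first four fragments, let $\langle H\rangle$ be the modality $\langle B\rangle$ or $\langle\overline B\rangle$. It moves along a row. Put
$$\mathrm{at}_k(\chi)=\langle H\rangle^k\chi\wedge\neg\langle H\rangle^{k+1}\chi .$$
This says that the farthest $\chi$-cell in that direction is exactly $k$ consecutive steps away.

*The fragments $HS[\overline B,D]$ and $HS[B,\overline D]$.* Here $\langle H\rangle$ moves to later columns. Let $\eta$ be the conjunction of the formulas $P\to\mathrm{at}_4(P+4e)$, over all $1$-labels $P$ of level $0$ or $1$. Put $\chi=\theta\wedge\eta$ and take
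$$\Diamond^3\big(\iota_1\wedge\mathrm{at}_1(\iota_2)\wedge\langle H\rangle p\wedge[H](p\to\langle H\rangle p)\big)\wedge\langle H\rangle\top\wedge[H]\neg\Diamond^4\iota_1\wedge\Box\chi\wedge\Box[H]\chi\wedge[H]\Box\chi .$$

Let $z$ witness the first conjunct. There are exactly two rows strictly between those of the root and $z$, since otherwise an $H$-successor of the root would satisfy $\Diamond^4\iota_1$. Call them $r_{-2},r_{-1}$, and let $z=(r_0,c_1)$.

The letter $p$ gives infinitely many cells after $z$ in its row. Hence every column $c$ at a finite distance after $c_1$ forms a cell with $r_{-2}$ and is not the last column. The last three conjuncts enforce $\chi$ at every cell inside $(r_{-2},c)$. Now follow the ray of slope $1$. At each step, $\eta$ supplies the four consecutive columns required by Lemma 3. This gives the infinite column sequence, and Lemma 5 applies.

Conversely, use the rows $-3,-2,\dots$ and the columns $\mathbb Z$, with the valuation of Lemma 4. Let $p$ hold at all pairs of a row and a column, and take $(-3,4)$ as the root. The remaining intervals at which $\chi$ is required are of the additional kinds allowed by Lemma 4.

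*The fragments $HS[B,D]$ and $HS[\overline B,\overline D]$.* Here $\langle H\rangle$ moves to earlier columns. Let $\eta$ be the conjunction, over all $1$-labels $P$, of
$$(P\to\neg\langle H\rangle P)\wedge\big(\langle H\rangle^5P\to\langle H\rangle\mathrm{at}_4(P)\big).$$
Take
$$\Diamond^3\Big(\langle H\rangle p\wedge[H]\big(p\to\langle H\rangle p\wedge\langle H\rangle(\iota_2\wedge\mathrm{at}_1(\iota_1))\big)\Big)\wedge\neg\Diamond^4\iota_1\wedge\Box(\theta\wedge\eta).$$

By $\eta$, no $1$-label occurs twice in a row among the cells seen by the root. So the row of the witness contains a single $\iota_1$-cell $z$, immediately followed by an $\iota_2$-cell. An infinite decreasing sequence of $p$-columns lies between $z$ and the column of the root. Each of them is infinitely far from $z$. As $\Diamond^4\iota_1$ fails, exactly two rows lie strictly between those of the root and $z$.

Follow the ray of slope $1$ from $z$. If the current cell has label $P$, the cell in its row and in a $p$-column satisfies $\langle H\rangle^5P$. Thus $\eta$ supplies the next four consecutive columns, and they are still before all those $p$-columns. Lemma 5 applies again.

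Conversely, use the rows $-3,-2,\dots$. For the columns, use $\mathbb Z$ followed by a copy of the negative integers. Let $p$ mark the added columns, whose cells have no labels. Take the first row and the last column as the root.

*The fragment $HS[D,\overline D]$.* Let $\Diamond=\langle D\rangle$. The formula $F_k=[D]^k\bot$ holds exactly at intervals with at most $2k+1$ points. Let $\eta$ say that a cell with the $1$-label of $(0,2)$ and a label of another slope satisfies $\iota_2$. Take the conjunction of
$$\iota_1\wedge\langle\overline D\rangle\top\wedge[\overline D]\langle\overline D\rangle\top\wedge\bigwedge_{k=1,2}\big(\Diamond(b_k\wedge F_1)\wedge\neg\Diamond^2b_k\big)$$
and
$$[\overline D][D]\Big(\theta\wedge\eta\wedge(F_1\to\langle\overline D\rangle F_2)\wedge\big(F_2\to\neg(\Diamond b_1\wedge\Diamond b_2)\big)\Big).$$

The order has no first or last point, so $[\overline D][D]$ ranges over all intervals. Any two adjacent points have further immediate neighbours on both sides, and hence lie in a convex copy of $\mathbb Z$.

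Each of the short intervals witnessing $b_1$ and $b_2$ is adjacent to an endpoint of the root $z$. They cannot be adjacent to the same endpoint, since an interval with five points would then see both. So both endpoints of $z$ lie in convex copies of $\mathbb Z$.

By Lemma 2(2), one of $z+e$ and $z+e'$ has the $1$-label of $(0,2)$. After mirroring the model if necessary, it is $z+e$. By the same lemma, this cell also has labels of the other slopes, so it satisfies $\iota_2$. Lemma 5 applies.

Conversely, use $\mathbb Z$ for both rows and columns, with root $(0,1)$. Put $b_1$ and $b_2$ on the two-point intervals strictly inside the root and adjacent to its left and right endpoint, respectively.

*The fragment $HS[\overline D,L]$.* Let $\Diamond=\langle\overline D\rangle$. This time rows are right endpoints and columns are left endpoints, both ordered as in $X$. Put $\mathsf G\chi=[L](\chi\wedge[\overline D]\chi)$. Call a point *distant* if at least two points lie strictly between the right endpoint of the root and that point. At the root, $\mathsf G\chi$ enforces $\chi$ on all intervals ending at a distant point.

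We first show how to name consecutive points. For fresh letters $m_0,\dots,m_{k+1}$, let $E_t=\neg\langle L\rangle m_t\wedge\langle L\rangle m_{t+1}$. Its truth depends only on the right endpoint. Assert
$$\bigwedge_{t\le k}\langle L\rangle^2E_t\ \wedge\ \bigwedge_{t<k}\mathsf G\big(E_t\to[L]\neg(E_t\vee E_{t+1})\big).$$
The formulas $E_t$ define successive nonempty convex sets of endpoints, each containing a distant point. After a distant point of the $t$-th set, at most one point lies in that set or the next. Hence the $0$-th set has a last point $x_0$, and the other sets are the immediately following points $x_1,\dots,x_k$.

We can also assert any formula $\chi$ at an interval $[x_t,y]$, where $t\geq1$ and $y$ is the only endpoint satisfying a formula $E$. With a fresh letter $m$, use
$$\mathsf G\big(E_{t-1}\to\langle L\rangle(m\wedge E\wedge\chi)\big)\wedge\mathsf G(E_t\to[L]\neg m).$$

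Name two sequences $x_0,\dots,x_9$ and $y_0,y_1,y_2$, using letters $m_t$ and $m'_t$. Introduce an *auxiliary* copy of the $1$-labels, and assert its formula $\mathrm{ray}_1$ under $\mathsf G$. Give $[x_1,x_9]$ and $[x_2,x_9]$ the auxiliary labels of $(0,0)$ and $(0,1)$. Assert under $\mathsf G$ that intervals satisfying $\neg\langle L\rangle m'_0$ have no auxiliary label. Finally, assert $\mathsf G\theta$, together with $\iota_1$ at $[x_1,y_2]$ and $\iota_2$ at $[x_2,y_2]$.

Suppose that $x_0,\dots,x_{n+8}$ are consecutive and $[x_n,x_{n+8}]$ is an auxiliary domino. The cell required by Lemma 3 is the interval $[x_{n+4},x_{n+6}]$, which exists. The lemma produces an immediate successor $x_{n+9}$ of $x_{n+8}$. A second application shows that $[x_{n+1},x_{n+9}]$ is a domino. Thus the new rows supply the columns needed later, and the sequence $x_n$ is infinite.

All its points precede $y_0$, because intervals with auxiliary labels end before $y_0$. Lemma 5 applies, with rows $y_0,y_1,y_2$ and columns $x_1,x_2,\dots$.

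Conversely, take $X=\mathbb Z+\mathbb Z$. Use the first summand for the columns of Lemma 4 and the second for its rows, so that $x_j=j$ and $y_2$ is row $0$. Intervals within a summand are of the additional kinds allowed by that lemma. An interval $[u,v]$ in the first summand receives the auxiliary label of $(v-9,u-1)$, if there is one. No other interval has auxiliary labels. Put $m_t$ on one interval starting at $x_t$, do the same for $m'_t$ and $y_t$, and put each letter $m$ on its intended interval. A root far enough before $x_0$ satisfies the formula.

This proves $\Pi^0_1$-hardness in all six cases. Membership was noted in Section 2.1. □

### 5.4 The classification

*Proof of Theorem 1* We use the following standard equivalences and their mirror images (see [14]):
$$\langle L\rangle\psi\equiv\langle A\rangle\langle A\rangle\psi,\quad\langle D\rangle\psi\equiv\langle B\rangle\langle E\rangle\psi,\quad\langle\overline D\rangle\psi\equiv\langle\overline B\rangle\langle\overline E\rangle\psi,\quad\langle O\rangle\psi\equiv\langle E\rangle\langle\overline B\rangle\psi .$$
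The first two sets in the theorem are decidable by [16] and mirroring. The last two are decidable by Theorem 2.

Conversely, let $HS[F]$ be decidable. We use Theorem 3, the two results of [3], and their mirror images. First, $F$ contains neither $O$ nor $\overline O$.

If $D\in F$, then $F$ contains none of $A,\overline A,B,\overline B,E,\overline E,\overline D$. So $F\subseteq\{D,L,\overline L\}$.

If $\overline D\in F$, then $F$ contains none of $B,\overline B,E,\overline E,D,L,\overline L$. It also excludes $A$ and $\overline A$, which define $L$ and $\overline L$. So $F=\{\overline D\}$.

Otherwise, $F$ cannot meet both $\{B,\overline B\}$ and $\{E,\overline E\}$. Such a pair would define $O$, or $\overline O$, or $B$ together with $D$, or $\overline B$ together with $\overline D$. Hence $F$ is included in one of the first two sets. □

## 6 Related work

Over dense orders, the logic of sub-intervals is PSPACE-complete [6, 17]. Montanari, Puppis, and Sala [15] extend this to a fragment containing $B,\overline B,D,\overline D,L,\overline L$ over the rationals. By Theorem 3, decidability of that fragment does not extend to all linear orders.

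Marcinkowski, Michaliszyn, and Kieroński [12] prove undecidability for combinations of prefix and sub-interval modalities over discrete orders. Marcinkowski and Michaliszyn [11] then do so for $\langle D\rangle$ alone. The idea of measuring distances between markers against an antichain of intervals, which they call a cloud, is theirs, and conditions 3 and 4 of $\theta$ adapt it. Lemma 2 is what allows us to use such a device without assuming discreteness. Encoding counters by prime powers, with steps given by rational multipliers, goes back to Minsky [13] and Conway [7].

Building linear orders from sums and dense shuffles is the method of Läuchli and Leonard [10]. Hirsch and Reynolds [9] use finite descriptions of labelled rectangles, including shuffles along a diagonal, for two-dimensional Minkowski spacetime. The construction in Proposition 2 is in the same spirit. Here, rows and columns come from one order that may have discrete parts, and Lemma 1 handles the resulting dependencies.

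The descriptors of Molinari et al. [14] also summarise the sub-intervals of an interval by finite, recursively defined data. They apply to finite paths whose labelling is determined by their states. Certificates apply to arbitrary orders and labellings, but to fewer modalities.

## 7 Conclusions and future work

We have determined, for every set of HS modalities, whether its satisfiability problem over the class of all linear orders is decidable under the strict semantics. Up to the definability of $L$ by $A$ and of $\overline L$ by $\overline A$, there are 67 nonempty decidable fragments. Five of them contain $D$ or $\overline D$: they are $HS[D]$, $HS[D,L]$, $HS[D,\overline L]$, $HS[D,L,\overline L]$, and $HS[\overline D]$.

Our decision procedure gives no explicit complexity bound, since Lemma 1 relies on compactness. A quantitative version of that lemma would be a first step towards the exact complexity of $HS[D,L,\overline L]$. We have also not treated the semantics that admits point intervals, under which the modalities have different definability properties.
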